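\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\bigskip\noindent{\it #1}\ }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf The asymptotically optimal truncation level}
\centerline{\bf in the Second Main Theorem for abelian varieties}

\bigskip
{\it This note determines, to first order, the least level depending only on $n$ and $D^n$ at which the Second Main Theorem for an ample divisor $D$ in an $n$-dimensional abelian variety can be truncated with a logarithmic error term. The level $D^n/n!+O_n\big((D^n)^{1-1/n}\big)$ works for every $D$ and every entire curve not contained in $D$. For every $n$ and every value of $D^n$ there are examples in which no level below $D^n/n!+n-1$ works.}

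\bigskip
Noguchi, Winkelmann, and Yamanoi [NWY02] proved the Second Main Theorem for abelian varieties with a logarithmic error term and a truncation level depending on the curve and the divisor. Siu and Yeung [SY03, Theorem A] obtained, for curves lying in no translate of $D$, the level $k_n$ defined by
$$
k_1=1,\qquad k_{\ell+1}=k_\ell+3^{n-\ell-1}\big(4(k_\ell+1)\big)^\ell D^n .
$$
For $n=2,3,4,5,\dots$ this is a polynomial in $D^n$ of degree $1,3,10,41,\dots$. Later Yamanoi [Y04] reached level one for reduced divisors and Zariski dense curves, at the price of an error $\varepsilon T(r,f,D)$; see [NWY08] and [W26] for extensions. With a logarithmic error the level has to depend on $D$ [NWY02, Example 5.36], and we know of no published improvement of $k_n$.

\medskip
Put $h=D^n/n!$. Theorem A below gives the levels $(2^n-1)h$ and $h+C_nh^{1-1/n}$, and it allows the curve to lie in a translate of $D$ as long as it does not lie in $D$. For a theta divisor in dimension $2$ or $3$ the level drops from $17$ to $3$ and from $2046481$ to $7$. Theorem B shows that the main term $h$ is optimal in every dimension, and that so is the value $3$ for surfaces. The exact size of the second-order term is left open.

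\medskip
The idea of the proof is the following. The jet method of [NWY02] and [SY03] works at level $k$ unless, at each of its points, the curve has contact of order $\mu>k$ with some translate of $D$. By the theorem of the square, these translates become members of one linear system when suitable translates of an auxiliary divisor are added. At a general point of a curve the vanishing orders of a linear system have no gaps, so the dimension of that system bounds $\mu$. This already gives $(2^n-1)h$. To get the main term $h$ we use the auxiliary class $\epsilon D$, with $\epsilon$ of order $h^{-1/n}$. It is integral only on a finite covering, so its sections are vector-valued, and one has to produce leading coefficients in all directions. When there are abelian subvarieties of small degree, the values of the sections do not suffice. We then bring in their derivatives, and bound the number of derivatives needed by applying the same no-gap argument to the dual lattice.

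\medskip
Several tools are borrowed. Lemma 1 is the vector form of a classical property of Wronskians. Wronskians and translations are combined for a different purpose in [DZ26]. Fractional polarizations are treated as in [JP20]. Lemma 2 is a case of the zero estimates of Masser--W\"ustholz [MW81] and Philippon [P86]. Lemma 3 rests on the duality principle of time-frequency analysis [Ja95], which has a geometric counterpart in [AP24], and its conclusion is a generation criterion of the kind found in [Ji22]. We include proofs of all these lemmas. The final step follows [NWY02] and [SY03].

\head{Notations and Terminology.}
Let $A=V/\Lambda$ be an abelian variety of dimension $n$, let $D$ be an effective ample divisor on $A$, not necessarily reduced, and let $h=D^n/n!$. For a nonconstant holomorphic map $f:\C\to A$ with image not contained in $D$, the characteristic, proximity, and counting functions are $T(r,f,D)$, $m(r,f,D)$, and $N(r,f,D)$. In $N_k(r,f,D)$ each multiplicity $\nu$ is replaced by $\min(\nu,k)$. The sign $||$ means that $r$ tends to infinity outside a set of finite Lebesgue measure. Let $k(A,D)$ be the least integer $k\geq 0$ such that every such $f$ satisfies
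\begin{equation}\label{smt}
m(r,f,D)+N(r,f,D)-N_k(r,f,D)=O\big(\log T(r,f,D)\big)\qquad ||.
\end{equation}

\medskip
Hermitian forms are linear in the first variable. For a Hermitian form $G$, a vector $w$, and an entire function $\sigma$, put
$$
(U^G_w\sigma)(z)=e^{-\pi G(z,w)-\frac{\pi}{2}G(w,w)}\,\sigma(z+w).
$$
We omit $G$ when it is clear. Direct computation gives
\begin{gather}
U_vU_w=e^{-\pi i\im G(v,w)}U_{v+w},\qquad
U_w^{G+G'}(\sigma\sigma')=(U^G_w\sigma)(U^{G'}_w\sigma'),\label{weyl}\\
U_w\big(\sigma(\cdot+v)\big)=e^{\pi G(v,w)}\,(U_w\sigma)(\cdot+v).\label{shift}
\end{gather}
Suppose that $G$ is positive definite and $\im G$ is integral on a lattice $\Lambda'$. A {\it multiplier} is a map $\rho:\Lambda'\to\C^*$ with $\rho(v)\rho(w)=e^{\pi i\im G(v,w)}\rho(v+w)$. The entire functions $\sigma$ with $U_\lambda\sigma=\rho(\lambda)\sigma$ for $\lambda\in\Lambda'$ are the {\it theta functions of type} $(G,\rho)$. They are the sections of an ample line bundle on $V/\Lambda'$, and the dimension of the space they form is the volume of $V/\Lambda'$ in the metric $\operatorname{Re}G$ [BL04, Chapters 2 and 3]. We fix a theta function $\theta$ with divisor $D$ and denote its type by $(H,\alpha)$.

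\medskip
The letter $\Delta$ denotes a disk in $\C$. A property holds for {\it general} $t\in\Delta$ if it holds outside a countable set.

\head{Theorem A.}
Let $D$ be an effective ample divisor on an abelian variety $A$ of dimension $n$, and let $h=D^n/n!$.

\medskip\noindent
(a) For every ample divisor $D'$ on $A$,
$$
k(A,D)\leq\frac{(D+D')^n-(D')^n}{n!}.
$$
In particular $k(A,D)\leq(2^n-1)h$.

\medskip\noindent
(b) With $C_n=3\cdot2^n(n+1)(n+3)$,
$$
k(A,D)\leq h+C_n\,h^{1-1/n}.
$$

\head{Theorem B.}
(a) Let $L$ be an ample line bundle on a simple abelian variety of dimension $n$, and let $h=L^n/n!$. There are $D\in|L|$ and a Zariski dense entire curve $f$ for which \eqref{smt} fails whenever $k<h+n-1$.

\medskip\noindent
(b) There is an abelian surface $A$ with a smooth divisor $D$ such that $D^2=2$ and $k(A,D)=3$.

\bigskip
For $n\geq2$ the N\'eron--Severi group of a very general abelian variety with a polarization of type $(1,\dots,1,h)$ is generated by that polarization. Such a variety is simple, and all members of $|L|$ are reduced and irreducible. Hence the maximum $k(n,h)$ of $k(A,D)$ over all pairs with given $n$ and $h$ satisfies
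$$
h+n-1\leq k(n,h)\leq h+C_nh^{1-1/n}\qquad(n,h\geq1).
$$
For $n\geq2$ the lower bound persists if only reduced irreducible divisors and Zariski dense curves are admitted.

\medskip
We prove Theorem A first. Let $k$ be the integer part of the bound in (a) or in (b). Translating $f$ and $D$ together, we may assume that $f$ has a lifting $\tilde f:\C\to V$ with $\tilde f(0)=0$. By the Bloch--Ochiai theorem (see [NW14]) the Zariski closure of $f(\C)$ is an abelian subvariety $B$. We have $B\not\subset D$. Let $V_f\subset V$ be the tangent space of $B$.

\head{Claim 1.}
There is a point $\zeta_0\in\C$ such that, for every $v\in V_f$, the function $\theta(v+\tilde f(\zeta))$ vanishes at $\zeta_0$ to order at most $k$.

\bigskip
Suppose there is no such point. The pairs $(\zeta,v)\in\C\times B$ at which the order exceeds $k$ form an analytic set which projects onto $\C$. On one of its countably many irreducible components the projection is nonconstant, so it is a submersion at some regular point. Lifting a local section, we get a holomorphic map $a:\Delta\to V_f$ such that $t\mapsto\theta(a(s)+\tilde f(t))$ vanishes at $t=s$ to order greater than $k$. This function is not identically zero, since a translate of $f$ by a point of $B$ is Zariski dense in $B$. After passing to a smaller disk we therefore have
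\begin{equation}\label{diag}
\theta\big(a(s)+\tilde f(t)\big)=(s-t)^\mu\,u(s,t)\qquad(s,t\in\Delta),
\end{equation}
where $\mu>k$ and $u$ is holomorphic and nowhere zero. We shall reach a contradiction by showing that the exponent $\mu$ in \eqref{diag} obeys both bounds of Theorem A.

\head{Lemma 1.}
Let $X$ be a finite-dimensional space of holomorphic maps $\Delta\to\C^p$. Let $X_j(t)$ be the space of all $v\in\C^p$ such that some element of $X$ has the form $(s-t)^jv+O((s-t)^{j+1})$. Then for general $t$
$$
X_0(t)\supset X_1(t)\supset X_2(t)\supset\cdots.
$$
If $X_\ell(t)=\C^p$ at such a point, then every $\ell$-jet at $t$ is the jet of an element of $X$, and $\dim X\geq(\ell+1)p$.

\medskip\noindent
{\it Proof.} Fix $j$. The linear map $x\mapsto(x(t),\dots,x^{(j)}(t))$ on $X$ has maximal rank outside a discrete set of $t$. Near a point $t_0$ outside that set its kernels form a holomorphic vector bundle. So any element of the kernel at $t_0$ extends to a holomorphic family $x_t\in X$ with $x_t(s)=(s-t)^{j+1}g(s,t)$. The derivative $\partial_tx_t$ at $t_0$ lies in $X$ and equals
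$$
-(j+1)(s-t_0)^jg(t_0,t_0)+O\big((s-t_0)^{j+1}\big).
$$
Thus $X_{j+1}(t_0)\subset X_j(t_0)$. The last assertion follows by prescribing the Taylor coefficients one after another. Q.E.D.

\head{Verification of Claim 1 in Case (a).}
Let the sections of $\mathcal O(D')$ be the theta functions of type $(H',\alpha')$. Define the complex-linear map $R:V\to V$ by $H'(Rv,w)=H(v,w)$. Choose $b\in V$ so that $\sigma_0(a(t)+b-R\tilde f(t))\not\equiv0$ for some section $\sigma_0$. By \eqref{weyl} and \eqref{shift}, for every $t\in\Delta$ and every section $\sigma$, the function
\begin{equation}\label{prod}
z\longmapsto\theta\big(z+\tilde f(t)\big)\,\sigma\big(z+b-R\tilde f(t)\big)
\end{equation}
lies in the space $Y$ of theta functions of type $(H+H',\ \alpha\alpha'e^{\pi H'(b,\cdot)})$. This space does not depend on $t$ and has dimension $(D+D')^n/n!$.

Apply Lemma 1 to $X=\{\Psi\circ a:\Psi\in Y\}$. By \eqref{diag} and the choice of $b$, we have $X_\mu(t)=\C$ for general $t$. So the $\Psi\in Y$ for which $\Psi\circ a$ vanishes at $t$ to order at least $\mu$ form a subspace of codimension exactly $\mu$. It contains the functions \eqref{prod}, which form a space of dimension $(D')^n/n!$. Hence
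\begin{equation}\label{crude}
\mu\leq\frac{(D+D')^n-(D')^n}{n!},\qquad\text{and in particular}\qquad\mu\leq(2^n-1)h.
\end{equation}
This proves Claim 1 in case (a).

\head{Fractional Polarizations.}
Case (b) needs several lemmas, which will be applied to quotients of $V$ and to more than one lattice. Let $E$ be a complex vector space of dimension $d\leq n$ with a lattice $\Omega$. A complex subspace $W$ is {\it rational} if $W\cap\Omega$ is a lattice in $W$. A Hermitian form $G$ is {\it rational} if $\im G$ takes rational values on $\Omega\times\Omega$. In Lemmas 2 to 6, $G$ is rational and positive definite.

For rational $W$ let $\chi_G(W)$ be the volume of $W/(W\cap\Omega)$ in the metric $\operatorname{Re}G$, with $\chi_G(0)=1$. It increases with $G$, and $\chi_{cG}(W)=c^{\dim W}\chi_G(W)$. For $(V,\Lambda)$ we have $\chi_H(V)=h$. Only finitely many $W$ have $\chi_G(W)$ below a given bound, because the exterior powers of $\Omega$ are discrete. The orthogonal complement $W^\perp$ is rational. We give $E/W$ the image of $\Omega$ as its lattice and the rational {\it quotient form} obtained by identifying $E/W$ with $W^\perp$. Then $\chi_G(W'/W)=\chi_G(W')/\chi_G(W)$ for $W\subset W'$. We call $G$ {\it large} if
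$$
\chi_G(W)>n^{\dim W}\quad\text{for every rational }W\neq0 .
$$

The dual lattice $\Omega^\circ=\{\nu\in E:\im G(\nu,\Omega)\subset\Z\}$ is commensurable with $\Omega$. Volumes computed with $\Omega^\circ$ in place of $\Omega$ are denoted by $\chi^\circ$. Every homomorphism $W^\perp\cap\Omega\to\Z$ extends to $\Omega$, so the orthogonal projection of $\Omega^\circ$ to $W^\perp$ is the dual lattice of $W^\perp\cap\Omega$. Dual lattices have reciprocal covolumes, and therefore
\begin{equation}\label{dual}
\chi^\circ_G(E/W)=1/\chi_G(W^\perp).
\end{equation}

Let $q$ be an even positive integer such that the imaginary parts of all the forms under consideration take even integer values on $\Omega\times q\Omega$. We call such a $q$ {\it admissible}. Put $\Gamma=\Omega/q\Omega$. Let $\T(G)$ be the space of entire functions on $E$ fixed by all $U^G_\lambda$ with $\lambda\in q\Omega$. Its dimension is $|\Gamma|\chi_G(E)$. By \eqref{weyl} it is preserved by $U_w$ for $w\in q^{-1}\Omega^\circ$, a lattice which contains $\Omega$ and $\Omega^\circ$. For $\gamma\in\Omega$ the action of $U_\gamma$ on it depends only on the class of $\gamma$ in $\Gamma$. For $\sigma\in\T(G)$ put
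$$
[\sigma]=(U_\gamma\sigma)_{\gamma\in\Gamma}:E\longrightarrow\C^\Gamma .
$$
We use the notation $\T(\cdot)$ and $[\,\cdot\,]$ also for semipositive rational forms. We have $\T(G)\T(G')\subset\T(G+G')$, and $[\sigma\sigma']$ is the componentwise product of $[\sigma]$ and $[\sigma']$.

\head{Lemma 2.}
Let $E_0\subset E$ be a rational subspace such that $\chi_G(W)>n^{\dim W}$ for every nonzero rational $W\subset E_0^\perp$. Then no nonzero $\Phi\in\T(G)$ vanishes on a translate of $E_0+\Omega^\circ$.

\medskip\noindent
{\it Proof.} Suppose that $\Phi$ does. Let $\Theta$ be its divisor on $A'=E/q\Omega$, and let $\Sigma\subset A'$ be the image of $E_0+\Omega^\circ$. The algebraic set $Z=\{z:z+\Sigma\subset\Theta\}$ is nonempty, proper, and invariant under $\Sigma$. Choose a component $Z_0$ of $Z$ of maximal dimension and put
$$
Z'=\{g\in A':g+Z_0\subset Z\}=\bigcap_{z\in Z_0+\Sigma}(\Theta-z).
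$$
For $g\in Z'$ the set $g+Z_0$ is one of the components of $Z$. Hence $Z'$ is a finite union of cosets of the identity component of the stabilizer of $Z_0$. Let $W\neq E$ be the tangent space of this abelian subvariety, and let $d'=\dim W$. Since $\Sigma\subset Z'$, we have $E_0\subset W$, and the number of cosets is at least
$$
[\Omega^\circ+W:q\Omega+W]=q^{2(d-d')}\chi_G(E/W)\,\chi_G(W^\perp),
$$
by \eqref{dual}. Each coset has degree $d'!\,q^{2d'}\chi_G(W)$ with respect to $\Theta$.

Intersecting an algebraic set with a translate of $\Theta$ does not increase the sum of the degrees of its irreducible components. Since $Z'$ is an intersection of finitely many translates, that sum for $Z'$ is at most $\Theta^d=d!\,q^{2d}\chi_G(E)$. It follows that $\chi_G(W^\perp)\leq d!/d'!\leq n^{d-d'}$. As $0\neq W^\perp\subset E_0^\perp$, this contradicts the hypothesis. Q.E.D.

\head{Lemma 3.}
(i) For every nonzero $c\in\C^\Gamma$ there is a nonzero $\Phi\in\T(G)$ such that each $U_\nu\Phi$, $\nu\in\Omega^\circ$, equals $\sum_\gamma c_\gamma U_\gamma\sigma_\nu$ for some $\sigma_\nu\in\T(G)$.

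\smallskip\noindent
(ii) If $G$ is large, then for every $z\in E$ the map $\sigma\mapsto[\sigma](z)$ from $\T(G)$ to $\C^\Gamma$ is surjective.

\medskip\noindent
{\it Proof.} For $w\in q^{-1}\Omega^\circ$ we have $U_wU_\gamma U_w^{-1}=e^{-2\pi i\im G(w,\gamma)}U_\gamma$ on $\T(G)$. Distinct $\gamma\in\Gamma$ give distinct characters of $q^{-1}\Omega^\circ$, so the operators $U_\gamma$ on $\T(G)$ are linearly independent. Choose $\sigma$ with $\Phi=\sum c_\gamma U_\gamma\sigma\neq0$. For $\nu\in\Omega^\circ$ the operator $U_\nu$ commutes with every $U_\gamma$, so (i) holds with $\sigma_\nu=U_\nu\sigma$.

If (ii) fails, take $c\neq0$ annihilating all the vectors $[\sigma](z)$. Then $\Phi$ vanishes on $z+\Omega^\circ$, contrary to Lemma 2 with $E_0=0$. Q.E.D.

\head{Lemma 4.}
Let $M$ be a large form, let $y:\Delta\to E$ be holomorphic, and let $\ell\geq0$ be an integer. Suppose that for every $t\in\Delta$ there is $\Phi\in\T(G)$ such that $[\Phi]\circ y$ is not identically zero and vanishes at $t$ to order at least $\ell$. Then for general $t$ the maps $[\Psi]\circ y$, $\Psi\in\T(G+M)$, realize all $\C^\Gamma$-valued $\ell$-jets at $t$. In particular $\ell+1\leq\chi_{G+M}(E)$.

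\medskip\noindent
{\it Proof.} Let $X$ be the space of these maps, and let $t$ be general as in Lemma 1. Take the corresponding $\Phi$, and let $\ell'\geq\ell$ be the least order at $t$ of a component of $[\Phi]\circ y$. Fix $\gamma\in\Gamma$. Replacing $\Phi$ by $U_w\Phi$ with $w\in\Omega$ shifts the components by $w$, up to nonzero constant factors. So we may assume that the component $\gamma$ has order $\ell'$. By Lemma 3 there is $\psi\in\T(M)$ such that $[\psi](y(t))$ is the basis vector $e_\gamma$. The product $\Phi\psi$ shows that $e_\gamma\in X_{\ell'}(t)$. Thus $X_{\ell'}(t)=\C^\Gamma$, and Lemma 1 applies. Q.E.D.

\head{Lemma 5.}
There are a large form $M\geq nG$ and a rational subspace $W$ such that $\chi_M(E)\leq(n+1)^d\chi_G(E/W)$.

\medskip\noindent
{\it Proof.} We use induction on $d$, the case $d=0$ being trivial. Choose a nonzero rational $W_1$ for which $\kappa=\chi_G(W_1)^{1/\dim W_1}$ is minimal. If $\kappa\geq1$, take $M=(n+1)G$ and $W=0$.

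Otherwise choose a rational number $c$ with $n<c\kappa\leq n+1$. Let $\bar M$ and $W/W_1$ be given by the induction hypothesis on $E/W_1$. Define $M$ as the orthogonal sum of $cG$ on $W_1$ and $\bar M$ on $W_1^\perp\cong E/W_1$. Then $M$ is rational, $M\geq nG$, and
$$
\chi_M(E)=(c\kappa)^{\dim W_1}\chi_{\bar M}(E/W_1)\leq(n+1)^d\chi_G(E/W).
$$
For rational $W'$, the isomorphism $W'/(W'\cap W_1)\to(W'+W_1)/W_1$ maps lattice into lattice and does not increase the quotient norms defined by $M$. Hence
$$
\chi_M(W')\geq\chi_{cG}(W'\cap W_1)\,\chi_{\bar M}\big((W'+W_1)/W_1\big).
$$
Since $cG$ is large on $W_1$ and $\bar M$ is large, $M$ is large. Q.E.D.

\head{Lemma 6.}
Let $E_0$ be as in Lemma 2, and let $y:\Delta\to E_0$ be holomorphic with Zariski dense image in $E_0/(E_0\cap\Omega)$. Let $\delta\leq1$ be the minimum of $\chi_G(W)$ over all rational $W\subset E$, and let $J$ be the largest integer less than $3(n+1)^d/\delta$. Then for some $t_0\in\Delta$ the vectors
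$$
([\sigma]\circ y)^{(j)}(t_0)\qquad(\sigma\in\T(G),\ 0\leq j\leq J)
$$
span $\C^\Gamma$.

\medskip\noindent
{\it Proof.} Otherwise, for each $t\in\Delta$ some $c\neq0$ annihilates the corresponding vectors. Lemma 3 gives $\Phi\neq0$ such that all the functions $(U_\nu\Phi)\circ y$, $\nu\in\Omega^\circ$, vanish at $t$ to order at least $J+1$. They are not all identically zero. Indeed, if they were, $\Phi$ would vanish on $y(\Delta)+\Omega^\circ$. Zariski density is unaffected by isogenies, so $\Phi$ would vanish on $E_0+\Omega^\circ$, contrary to Lemma 2.

Now apply Lemma 5 and then Lemma 4 with the lattice $\Omega^\circ$ in place of $\Omega$, using an admissible integer $q'$ such that $q'\Omega^\circ\subset q\Omega$. Since $G\leq M/n$, we obtain from \eqref{dual}
$$
J+2\leq\chi^\circ_{G+M}(E)\leq\Big(1+\frac1n\Big)^d(n+1)^d\chi^\circ_G(E/W)<\frac{3(n+1)^d}{\delta}.
$$
This contradicts the definition of $J$. Q.E.D.

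\bigskip
We return to \eqref{diag}. The next lemma is the vector-valued version of the argument for case (a). Let $V_0$ be a rational subspace of $V$ which is $H$-orthogonal to $V_f$. Take $E=V/V_0$, with lattice $\Omega$ the image of $\Lambda$. Let $\epsilon>0$ be rational, let $G$ be the quotient form of $\epsilon H$, and let $M$ be a semipositive rational form on $E$. Forms and functions on quotients of $V$ are identified with their pullbacks to $V$. Fix an admissible $q$ and a vector $b\in V$. Let $\Lambda'\subset\Lambda$ be the inverse image of $q\Omega$, so that $\Lambda/\Lambda'=\Gamma$, and put
$$
\rho(\lambda)=\alpha(\lambda)e^{\pi G(b,\lambda)}\qquad(\lambda\in\Lambda).
$$
Let $Y$ be the space of theta functions of type $(H+G+M,\rho)$ for the lattice $\Lambda'$. Its dimension is $|\Gamma|\chi_{H+G+M}(V)$. Let $Y_0\subset Y$ consist of the functions which vanish on $a(\Delta)+\Lambda$.

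\head{Lemma 7.}
Let $J\geq0$ be an integer. Suppose that uncountably many $t\in\Delta$ have both of the following properties.

\medskip\noindent
(i) The derivatives of orders $0,\dots,J$ at $\tau=t$ of the maps
$$
\tau\longmapsto[\sigma]\big(a(t)+b-\tilde f(\tau)/\epsilon\big),\qquad\sigma\in\T(G),
$$
span $\C^\Gamma$.

\medskip\noindent
(ii) For $0\leq i\leq J$ there is $\psi_i\in\T(M)$ such that every component of $[\psi_i](a(s))$ equals $(s-t)^i+O((s-t)^{2J+1})$.

\medskip\noindent
Then $(\mu+1)|\Gamma|\leq\dim Y-\dim Y_0$.

\medskip\noindent
{\it Proof.} Let $\gamma$ run through representatives in $\Lambda$ of the elements of $\Gamma$. The map $\Psi\mapsto\big(\rho(\gamma)^{-1}(U_\gamma\Psi)\circ a\big)_\gamma$ on $Y$ has kernel $Y_0$. Let $X$ be its image. For $\tau\in\Delta$, $\sigma\in\T(G)$, and $\psi\in\T(M)$ put
$$
\Psi(z)=\theta\big(z+\tilde f(\tau)\big)\,\sigma\big(z+b-\tilde f(\tau)/\epsilon\big)\,\psi(z).
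$$
Since $\tilde f(\tau)$ is orthogonal to $V_0$, we have $H(\tilde f(\tau),\lambda)=G(\tilde f(\tau)/\epsilon,\lambda)$. So \eqref{weyl} and \eqref{shift} give, for all $\lambda\in\Lambda$,
$$
(U_\lambda\Psi)(z)=\rho(\lambda)\,\theta\big(z+\tilde f(\tau)\big)\,(U_\lambda\sigma)\big(z+b-\tilde f(\tau)/\epsilon\big)\,(U_\lambda\psi)(z).
$$
Thus $\Psi\in Y$. By \eqref{diag} its image in $X$ is the map $s\mapsto K(s,\tau)\,[\psi](a(s))$, where
$$
K(s,\tau)=(s-\tau)^\mu Q(s,\tau),\qquad
Q(s,\tau)=u(s,\tau)\,[\sigma]\big(a(s)+b-\tilde f(\tau)/\epsilon\big).
$$
As $X$ is finite-dimensional and independent of $\tau$, it also contains all $\tau$-derivatives of this map.

Leibniz's rule applied to $Q=(s-\tau)^{-\mu}K$ gives constants $c_{ij}$ with
$$
(s-\tau)^{\mu+j}\,\partial_\tau^jQ=\sum_{i=0}^jc_{ij}\,(s-\tau)^i\,\partial_\tau^iK .
$$
Choose a point $t$ which satisfies (i) and (ii) and is general for $X$ as in Lemma 1. Let $j\leq J$. On the right-hand side set $\tau=t$ and replace $(s-t)^i$ by $[\psi_i](a(s))$. The result is an element of $X$. Since $\partial_\tau^iK(s,t)$ has order at least $\mu-i$ at $s=t$, the error made in the replacement has order at least $2J+1+\mu-i\geq\mu+j+1$. Therefore
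$$
(\partial_\tau^jQ)(t,t)\in X_{\mu+j}(t)\subset X_\mu(t)\qquad(0\leq j\leq J).
$$
By (i), and because $u(t,t)\neq0$, these vectors span $\C^\Gamma$ as $\sigma$ varies. Lemma 1 now gives $\dim X\geq(\mu+1)|\Gamma|$. Q.E.D.

\head{Verification of Claim 1 in Case (b).}
For $n=1$, \eqref{crude} gives $\mu\leq h$. Let $n\geq2$. Choose a rational number $\epsilon$ with
$$
6^{1/n}(n+1)\leq\epsilon h^{1/n}\leq3(n+1),
$$
and put $\eta=(n+3)\epsilon$. It suffices to prove
\begin{equation}\label{goal}
\mu\leq h+2^n\eta h .
\end{equation}
For $\eta\geq1$ this follows from \eqref{crude}, so assume $\eta<1$.

Among the rational subspaces $W\subset V_f^\perp$, including $0$, let $V_0$ minimize $\chi_{\epsilon H}(W)/(n+1)^{\dim W}$. Put $E=V/V_0$ and $d=\dim E$. Let $G$ be the quotient form of $\epsilon H$, and let $E_0$ be the image of $V_f$. Then $E_0^\perp=V_f^\perp/V_0$. By minimality $\chi_G(W)\geq(n+1)^{\dim W}$ for all rational $W\subset E_0^\perp$, so the hypothesis of Lemma 2 holds. Comparing $V_0$ with $0$ gives
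$$
\chi_G(E)=\frac{\epsilon^nh}{\chi_{\epsilon H}(V_0)}\geq6(n+1)^d .
$$

Define $\delta$ and $J$ as in Lemma 6, and choose a rational $E_1\subset E$ with $\chi_G(E_1)=\delta$. Note that $E_1\neq E$. Let $G_1$ be the quotient form of $G$ on $E/E_1$. Every rational subspace of $E/E_1$ has $\chi_{G_1}\geq1$, so $(n+1)G_1$ is large. Moreover
\begin{equation}\label{room}
\chi_{G_1}(E/E_1)\geq6(n+1)^d/\delta>2J,
\end{equation}
and $G_1\leq G\leq\epsilon H$ as forms on $V$. Fix $q$ admissible for $H$, $G$, and $G_1$. There are two possibilities.

\medskip
{\it Suppose first that no nonzero element of $\T(G_1)$ vanishes on $a(\Delta)+\Lambda$.} We work on $E/E_1$. By \eqref{room} and a count of dimensions, for every $t\in\Delta$ there is a nonzero $\Phi\in\T(G_1)$ such that $[\Phi]\circ a$ vanishes at $t$ to order at least $2J$. By assumption $[\Phi]\circ a\not\equiv0$. Apply Lemma 4 with $\ell=2J$ and the large form $(n+1)G_1$, and pull the resulting functions back to $E$. This shows that property (ii) of Lemma 7 holds for general $t$, with $M=(n+2)G_1$.

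Let $y:\Delta\to E_0$ be induced by $-\tilde f/\epsilon$. Since $f(\Delta)$ is Zariski dense in $B$ and $\epsilon$ is rational, the image of $y$ is Zariski dense in $E_0/(E_0\cap\Omega)$. Take $t_0$ from Lemma 6 and put $b=-a(t_0)$. Then property (i) holds at $t_0$, and hence in a neighborhood of $t_0$. Lemma 7 gives
$$
\mu+1\leq\chi_{H+G+M}(V)\leq(1+\eta)^nh\leq h+2^n\eta h .
$$

\medskip
{\it Suppose next that a nonzero $\psi\in\T(G_1)$ vanishes on $a(\Delta)+\Lambda$.} We apply Lemma 7 with its data $(V_0,\epsilon,M,J)$ taken to be $(0,1,0,0)$. Its form $G$ is then $H$, its group $\Gamma$ is $\Lambda/q\Lambda$, and $\dim Y=|\Gamma|2^nh$. Property (ii) holds with $\psi_0=1$.

For (i), choose a multiplier $\alpha_0:\Lambda\to\{\pm1\}$ for $H$. It is trivial on $2\Lambda$. For each character $\omega$ of $\Gamma$ choose a nonzero theta function $\sigma_\omega$ of type $(H,\alpha_0\omega)$ for $\Lambda$. Then $\sigma_\omega\in\T(H)$ and
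$$
[\sigma_\omega](z)=\sigma_\omega(z)\big(\alpha_0(\gamma)\omega(\gamma)\big)_{\gamma\in\Gamma}.
$$
These vectors form a basis wherever no $\sigma_\omega$ vanishes. So for a suitable $b$ property (i) holds on a nonempty open subset of $\Delta$.

The space $Y_0$ contains the product of $\psi$ with every theta function of type $(2H-G_1,\rho)$ for $q\Lambda$. With $\epsilon$ again denoting the number chosen above, we have $2H-G_1\geq(2-\epsilon)H>0$. Thus $\dim Y_0\geq|\Gamma|(2-\epsilon)^nh$, and Lemma 7 gives
$$
\mu+1\leq\big(2^n-(2-\epsilon)^n\big)h\leq n2^{n-1}\epsilon h\leq2^n\eta h .
$$

So \eqref{goal} holds in both cases, and Claim 1 is proved.

\bigskip
We now express Claim 1 in terms of jets. Identify the space of $k$-jets of $B$ with $B\times V_f^k$. The jet of $f$ is then $(f,\xi)$, where $\xi=(\tilde f',\dots,\tilde f^{(k)})$. Cover $B$ by finitely many nonempty affine open sets $B_i$ on which $D|_B$ has an equation $\varphi_i$. For $0\leq j\leq k$ let $d^j\varphi_i$ be the regular function on $B_i\times V_f^k$ whose value at a jet is the $j$-th derivative of $\varphi_i$ along that jet.

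\head{Lemma 8.}
There is a polynomial $P$ on $V_f^k$ such that $P\circ\xi\not\equiv0$ and, for every $i$,
\begin{equation}\label{null}
P=\sum_{j=0}^kP_{ij}\,d^j\varphi_i
\end{equation}
with regular functions $P_{ij}$ on $B_i\times V_f^k$.

\medskip\noindent
{\it Proof.} The equations $d^j\varphi_i=0$, $0\leq j\leq k$, define a Zariski closed subset of $B\times V_f^k$. Its projection to $V_f^k$ is Zariski closed because $B$ is projective. By Claim 1 the projection omits $\xi(\zeta_0)$. Take a polynomial which vanishes on the projection but not at $\xi(\zeta_0)$. By the Nullstellensatz a power of it satisfies \eqref{null} for all $i$. Q.E.D.

\head{Final Step in the Proof of Theorem A.}
Write $\mathcal A_r$ for the mean value on the circle $|\zeta|=r$, write $T(r)$ for $T(r,f,D)$, and put $\|\theta\|(z)=|\theta(z)|e^{-\pi H(z,z)/2}$. Jensen's formula gives
$$
T(r)=\frac\pi2\,\mathcal A_r\big(H(\tilde f,\tilde f)\big)+O(1).
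$$
Hence $T(r)\geq cr^2$ for some $c>0$ and all large $r$, so that $\log r=O(\log T(r))$. By concavity of the logarithm, $\mathcal A_r(\log^+|\tilde f|)=O(\log T(r))$.

The logarithmic derivative lemma (see [NW14]) states that a nonzero meromorphic function $F$ satisfies
$$
\mathcal A_r\big(\log^+|F^{(j)}/F|\big)=O\big(\log^+T(r,F)+\log r\big)\qquad||.
$$
Applied to the nonzero coordinates of $\tilde f$, it gives $\mathcal A_r(\log^+|\xi|)=O(\log T(r))\ ||$. It also applies to the functions $F_i=\varphi_i\circ f$. These are meromorphic and nonzero because $f$ is Zariski dense in $B$, and $T(r,F_i)=O(T(r))$ because $D$ is ample.

Let $g=P\circ\xi$, a nonzero entire function. Choose compact subsets of the $B_i$ which still cover $B$. On the $i$-th of them, $|\varphi_i|/\|\theta\|$ and the coefficients of the $P_{ij}$ are bounded. So \eqref{null} gives a constant $C$ with
$$
\frac{|g|}{\|\theta\|\circ\tilde f}\leq C\,(1+|\xi|)^C\sum_i\sum_{j=0}^k\bigg|\frac{F_i^{(j)}}{F_i}\bigg| .
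$$
Taking logarithms and mean values, we get
\begin{equation}\label{prox}
m(r,f,D)+\mathcal A_r(\log|g|)\leq O(\log T(r))\qquad||.
\end{equation}
At a point where $f^*D$ has multiplicity $\nu>k$, \eqref{null} shows that $g$ vanishes to order at least $\nu-k$. By Jensen's formula,
\begin{equation}\label{count}
N(r,f,D)-N_k(r,f,D)\leq\mathcal A_r(\log|g|)+O(1).
\end{equation}
Adding \eqref{prox} and \eqref{count} yields \eqref{smt}. Q.E.D.

\head{Proof of Theorem B.}
(a) Write the variety as $A=V/\Lambda$ and fix a nonzero $\lambda\in\Lambda$. Let $Z_j\subset A\times|L|$ be the algebraic set of pairs $(z,\operatorname{div}\sigma)$ such that $\sigma(z+\zeta\lambda)=O(\zeta^j)$ at $\zeta=0$. Then $Z_0=A\times|L|$ has dimension $h+n-1$. On $Z_j$ the coefficient of $\zeta^j$ is a section of the ample line bundle $L\boxtimes\mathcal O(1)$, and its zero set is $Z_{j+1}$. So if $\dim Z_j\geq1$, then $Z_{j+1}$ is nonempty and has dimension at least $\dim Z_j-1$. Hence $Z_{h+n-1}$ contains a point $(z,D)$.

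Let $f(\zeta)=z+\zeta\lambda$ modulo $\Lambda$. This curve is Zariski dense because $A$ is simple. It has period $1$, so it meets $D$ with multiplicity at least $h+n-1$ at every integer. For $k<h+n-1$ and large $r$ we get $N(r,f,D)-N_k(r,f,D)\geq r$, whereas $T(r,f,D)=O(r^2)$. Thus \eqref{smt} fails.

\medskip
(b) The commutator of two distinct transpositions in $S_3$ is a $3$-cycle. So an elliptic curve $D_0$ has a connected triple covering $D\to D_0$ with a single ramification point $x$, of index $3$. The curve $D$ has genus $2$. Embed it in its Jacobian $A$, so that $D^2=2$. The covering extends to a smooth morphism $A\to D_0$. The component through $x$ of a fiber is an elliptic curve which meets $D$ at $x$ with multiplicity $3$. For its universal covering $f$, both $T(r,f,D)$ and $N(r,f,D)-N_2(r,f,D)$ have exact order $r^2$. So $k(A,D)\geq3$, and Theorem A(a) gives equality. Q.E.D.

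\head{Remark.}
For $n\geq2$ the lower bound $h+n-1$ is exceeded for infinitely many $h$. If $L$ is the square of a symmetric ample line bundle, its even theta functions form a space of dimension $h/2+2^{n-1}$ [BL04, Section 4.6]. One of them vanishes along $\zeta\mapsto\zeta\lambda$ to order at least $h+2^n-2$ at the origin. Taking $A$ simple, we get $k(n,h)\geq h+2^n-2$ whenever $2^n$ divides $h$. We do not know whether $k(n,h)-h$ is bounded for fixed $n\geq2$.

\head{References.}

\medskip\noindent
[AP24] N. Alvarado and G. Pareschi, Semihomogeneous vector bundles, $\mathbf Q$-twisted sheaves, duality, and linear systems on abelian varieties, arXiv:2407.20646.

\medskip\noindent
[BL04] C. Birkenhake and H. Lange, Complex Abelian Varieties, 2nd ed., Springer, 2004.

\medskip\noindent
[DZ26] P. Dolce and F. Zucconi, Uniform bounds for singularities of curves in abelian varieties, arXiv:2612.13526.

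\medskip\noindent
[Ja95] A. J. E. M. Janssen, Duality and biorthogonality for Weyl--Heisenberg frames, J. Fourier Anal. Appl. 1 (1995), 403--436.

\medskip\noindent
[Ji22] Z. Jiang, Cohomological rank functions and syzygies of abelian varieties, Math. Z. 300 (2022).

\medskip\noindent
[JP20] Z. Jiang and G. Pareschi, Cohomological rank functions on abelian varieties, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 815--846.

\medskip\noindent
[MW81] D. W. Masser and G. W\"ustholz, Zero estimates on group varieties I, Invent. Math. 64 (1981), 489--516.

\medskip\noindent
[NW14] J. Noguchi and J. Winkelmann, Nevanlinna Theory in Several Complex Variables and Diophantine Approximation, Springer, 2014.

\medskip\noindent
[NWY02] J. Noguchi, J. Winkelmann, and K. Yamanoi, The second main theorem for holomorphic curves into semi-Abelian varieties, Acta Math. 188 (2002), 129--161.

\medskip\noindent
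[NWY08] J. Noguchi, J. Winkelmann, and K. Yamanoi, The second main theorem for holomorphic curves into semi-abelian varieties II, Forum Math. 20 (2008), 469--503.

\medskip\noindent
[P86] P. Philippon, Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs, Bull. Soc. Math. France 114 (1986), 355--383.

\medskip\noindent
[SY03] Y.-T. Siu and S.-K. Yeung, Addendum to ``Defects for ample divisors of abelian varieties, Schwarz lemma, and hyperbolic hypersurfaces of low degrees,'' Amer. J. Math. 125 (2003), 441--448.

\medskip\noindent
[W26] Z. Wang, Holomorphic maps from $\C^p$ into semi-abelian varieties, arXiv:2609.05768.

\medskip\noindent
[Y04] K. Yamanoi, Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties, Forum Math. 16 (2004), 749--788.

\end{document}
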